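\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\TV}{\mathsf{dist}_{\mathsf{TV}}}
\newcommand{\Accept}{\mathsf{Accept}}
\newcommand{\Reject}{\mathsf{Reject}}
\newcommand{\Abstain}{\mathsf{Abstain}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}

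\title{Distribution-Robust Halfspace Testing with Random Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution-robust halfspace tester must work under the standard Gaussian on $\R^n$. Under any other distribution it may abstain, but it may not give a wrong answer. Chen, Ferreira Pinto Jr., Harms and Servedio recently proved that $O(n^{2/3}\poly(1/\eps))$ non-adaptive queries suffice for this task.

We give a two-page proof of their theorem, with the better bound $O(\sqrt n/\eps^6)$. The tester takes two samples with opposite labels and checks that the function increases in the direction from the negative one to the positive one. It estimates no parameters and runs no separate tests on the distribution. We also give a short proof of their $\Omega(n^{2/3})$ lower bounds for sample-based testers.
\end{abstract}

\textbf{AI Methodology:} The proofs and text of this paper were produced by an AI model.

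\section{Introduction}

Before fitting a linear classifier to labelled data, one would like to know whether any linear classifier fits. Halfspace testing asks how cheaply this can be decided, and the answer depends heavily on what is assumed about the distribution of the data.

A \emph{halfspace} is a function $h(x)=\sign(\inn{w,x}-t)$ with $w\in\R^n$ and $t\in\R$, where $\sign(0)=1$. The two constant functions are included. A Borel function $f\colon\R^n\to\{\pm1\}$ is \emph{$\eps$-far under} a Borel probability distribution $\cD$ if
\[
\dist_\cD(f,h):=\P_{x\sim\cD}[f(x)\ne h(x)]>\eps\qquad\text{for every halfspace }h.
\]
A tester receives $\eps\in(0,1)$, samples from $\cD$, and query access to $f$. It is \emph{non-adaptive} if its query points do not depend on the values of $f$, and \emph{sample-based} if it sees $f$ only on its samples. For a class $\mathfrak C$ of distributions, it is \emph{$\mathfrak C$-specific} if, whenever $\cD\in\mathfrak C$, it accepts halfspaces and rejects $\eps$-far functions with probability at least $3/4$. We write $\gamma$ for both $\cN(0,I_n)$ and its density.

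Fix a constant $\eps$. If $\cD$ is promised to be $\gamma$, then $O(1)$ queries \cite{MORS10} or $\widetilde O(\sqrt n)$ samples \cite{BBBY12,Har19} are enough. With no promise, $\widetilde\Omega(n)$ queries are needed \cite{CP22}, which is about the cost of learning. Motivated by testable learning \cite{RV23}, Chen, Ferreira Pinto Jr., Harms and Servedio proposed a model between these extremes.

\begin{definition}[Distribution-Robust Halfspace Testers \cite{CFHS26a,CFHS26b}]\label{def:robust}
A tester with outputs $\Accept$, $\Reject$ and $\Abstain$ (called $\mathsf{Tantrum}$ in \cite{CFHS26a}) is \emph{$\gamma$-robust} if, for every $f$ and $\cD$, with probability at least $3/4$ its output obeys all three rules below.
\begin{description}
\item (Completeness.) It is not $\Reject$ when $f$ is a halfspace.
\item (Soundness.) It is not $\Accept$ when $f$ is $\eps$-far under $\cD$.
\item (Assertiveness.) It is not $\Abstain$ when $\cD=\gamma$.
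\end{description}
\end{definition}

\subsection{Results}

The main theorem of \cite{CFHS26a} (Theorem 1.3 there) is a non-adaptive $\gamma$-robust tester making $O(n^{2/3}\poly(1/\eps))$ queries. The explicit bound proved is $O(n^{2/3}/\eps^{38})$. We obtain that theorem in a stronger form.

\begin{theorem}[Query Upper Bound]\label{thm:ub}
Halfspaces have a $\gamma$-robust tester that draws $O(1/\eps^2)$ samples from $\cD$ and makes $O(\sqrt n/\eps^6)$ non-adaptive queries.
\end{theorem}

An $O(\sqrt n)$ bound appears in \cite[Conjecture 1.9]{CFHS26a}, where it is reported, without an argument, as an unverified claim of the model GPT 6 Astra. Theorem~\ref{thm:ub} confirms that part of the conjecture.

We also reprove the other two headline results of \cite{CFHS26a} (Theorems 1.4 and 1.5 there). Let $\mathfrak G_\theta$ be the class of distributions $\cN(0,\Sigma)$ with all eigenvalues of $\Sigma$ in $[1,1+\theta]$.

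\begin{theorem}[Sample Lower Bounds \cite{CFHS26a}]\label{thm:lb}
For each $\theta\in(0,1)$ and all sufficiently small constant $\eps>0$, a sample-based tester that is $\gamma$-robust or $\mathfrak G_\theta$-specific must draw $\Omega(n^{2/3})$ samples.
\end{theorem}

The proofs use only textbook probability. No result of \cite{CFHS26a,CFHS26b} is assumed.

\subsection{Techniques}

\subsubsection{Distribution-Picky Testing}

As in \cite{CFHS26a}, both bounds go through a model with only two outputs.

\begin{definition}[Distribution-Picky Halfspace Testers \cite{CFHS26a,CFHS26b}]
A tester is \emph{picky with error $\delta$} if it accepts with probability at least $1-\delta$ when $f$ is a halfspace and $\cD=\gamma$, and rejects with probability at least $1-\delta$ when $f$ is $\eps$-far under $\cD$. It is \emph{picky on $\mathfrak C$} if this holds with $\delta=1/4$ for all inputs with $\cD\in\mathfrak C$.
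\end{definition}

A picky tester can be made robust by comparing its behaviour on $\cD$ with its behaviour on $\gamma$. This reduction is from \cite{CFHS26b}. In Section~\ref{sec:together} we use a version with a single run on each distribution.

\subsubsection{Upper Bound}

Let $\mu=\E_{x\sim\gamma}[f(x)x]$. The tester of \cite{CFHS26a} compares two estimates of the distance from a sample to a hyperplane with normal $\mu$. This requires a threshold estimate, a truncation of $\cD$, two spectral tests, a test of the mass near the boundary, and a long variance calculation.

We keep their idea of comparing $f$ with a halfspace defined by $\mu$, but we use only the \emph{order} in which $\inn{\mu,\cdot}$ puts the samples. If $f$ is far, then two samples have a fair chance of being ordered against their labels. Their order is the sign of $\inn{\mu,u}$, where $u$ is the unit vector along their difference.

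For every $f$, the number $\inn{\mu,u}$ is a fixed positive multiple of the expected change of $f$ along a suitable random segment, or \emph{edge}, parallel to $u$. So if $\inn{\mu,u}\le0$, the first edge on which $f$ changes is at least as likely to go down as up. A halfspace with $\inn{\mu,u}>0$ never goes down, and for Gaussian samples it typically goes up on about one edge in $\sqrt n$. No variance bound is needed, which is why nothing about $\cD$ has to be verified.

Random edges are the classical tool for monotonicity testing \cite{GGLRS00}. The closest precedent we know for our use of them is the $O(\sqrt n\poly(1/\eps))$-query tester of Matulef, O'Donnell, Rubinfeld and Servedio \cite{MORS09} for $\pm1$-weight halfspaces on the uniform hypercube, which examines edges in coordinate directions. Lemma~\ref{lem:edge} is a Gaussian form of the fact that a degree-one Fourier coefficient is an average discrete derivative \cite{OD14}. Lemma~\ref{lem:inv} is an elementary case of the known principle that a good ranking can be thresholded into a good classifier; see, for example, \cite{NA13}.

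\subsubsection{Lower Bound}

A $\mathfrak G_\theta$-specific tester is picky on $\mathfrak G_\theta$. So is a $\gamma$-robust tester, once $\Abstain$ is read as $\Reject$. Theorem~\ref{thm:lb} therefore follows from the next statement, which is Theorem 1.8 of \cite{CFHS26a}.

\begin{theorem}\label{thm:lb-picky}
For each $\theta\in(0,1)$ there is $\eps_0>0$ such that, for $\eps\le\eps_0$, a sample-based tester that is picky on $\mathfrak G_\theta$ must draw $\Omega(n^{2/3})$ samples.
\end{theorem}

The hard instance is the one from \cite{CFHS26a}, with the spike normalized to unit length: a spiked Gaussian whose labels are noisy signs of the coordinate along the spike. Their analysis conditions on the points and controls the labels through a Poincar\'e inequality and gradient estimates. We condition on real-valued labels instead. A rotation then moves all of the mean signal into one sample, and the other samples are handled by the usual second moment calculation for spiked covariances \cite{PWBM18}. Related lower bounds for regression with unknown covariance appear in \cite{KV18}.

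\subsection{Future Work and Open Problems}

We have not optimized the power of $\eps$. We also do not address the remaining parts of \cite[Conjecture 1.9]{CFHS26a}: a linear lower bound for sample-based robust testers, a $\Theta(\log n)$ bound for adaptive testers, and a polynomial lower bound for non-adaptive testers.

\section{Upper Bound: Edges and Inversions}

This section and the next prove the following statement, and then deduce Theorem~\ref{thm:ub} from it.

\begin{theorem}\label{thm:picky}
Algorithm~\ref{alg} is picky with error $1/8$. It draws $O(1/\eps^2)$ samples and makes $O(\sqrt n/\eps^6)$ non-adaptive queries.
\end{theorem}

Let $\phi$ and $\Phi$ be the density and distribution function of $\cN(0,1)$. The vector $\mu=\E_{x\sim\gamma}[f(x)x]$ depends only on $f$, and it is used only in the analysis.

\subsection{Random Edges}

\begin{definition}[Random Edge]
Let $u$ be a unit vector. Draw $z\sim\cN(0,I_n-uu^\top)$ and, independently, $r>0$ with density $re^{-r^2/2}$. The pair of points $z\pm ru$ is a \emph{random $u$-edge}. Its \emph{slope} is
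\[
\Delta_u:=\tfrac12\big(f(z+ru)-f(z-ru)\big)\in\{-1,0,1\}.
\]
\end{definition}

\begin{lemma}[Edge identity]\label{lem:edge}
For every $f$ and every unit vector $u$, we have $\E[\Delta_u]=\sqrt{\pi/2}\,\inn{\mu,u}$.
\end{lemma}
\begin{proof}
Write $x\sim\gamma$ as $z+gu$, with $g\sim\cN(0,1)$ independent of $z$. Pairing $g=r$ with $g=-r$ gives
\[
\inn{\mu,u}=\E[g\,f(z+gu)]
=\int_0^\infty \frac{re^{-r^2/2}}{\sqrt{2\pi}}\;\E_z\big[f(z+ru)-f(z-ru)\big]\,dr
=\sqrt{2/\pi}\;\E[\Delta_u].\qedhere
\]
\end{proof}

\begin{corollary}[Edges of a halfspace]\label{cor:edge}
Let $f(x)=\sign(\inn{v,x}-t)$ with $\|v\|=1$, and suppose $\inn{v,u}>0$. Then $\Delta_u\in\{0,1\}$ and $\P[\Delta_u=1]=e^{-t^2/2}\inn{v,u}$.
\end{corollary}
\begin{proof}
The function $f$ is nondecreasing in direction $u$, so $\Delta_u\ge0$. By symmetry, $\mu$ equals $\E[g\sign(g-t)]\,v=2\phi(t)\,v$, where $g\sim\cN(0,1)$. Now apply Lemma~\ref{lem:edge}.
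\end{proof}

\subsection{Inversions}

Call a pair $(y,y')$ an \emph{inversion} if $f(y)=1$, $f(y')=-1$ and $\inn{\mu,y}\le\inn{\mu,y'}$.

\begin{lemma}[Far functions have many inversions]\label{lem:inv}
If $f$ is $\eps$-far under $\cD$, then two independent samples $y,y'\sim\cD$ form an inversion with probability at least $\eps^2/4$.
\end{lemma}
\begin{proof}
The function $t\mapsto\P[f(y)=1,\ \inn{\mu,y}\le t]$ is nondecreasing and right-continuous. Its limit at $-\infty$ is $0$, and its limit at $+\infty$ is $\dist_\cD(f,-1)>\eps$. Let $t$ be the least point where it is at least $\eps/2$. Then
\[
\P[f(y)=1,\ \inn{\mu,y}\le t]\ge\eps/2
\qquad\text{and}\qquad
\P[f(y)=1,\ \inn{\mu,y}<t]\le\eps/2 .
\]
The halfspace $\sign(\inn{\mu,\cdot}-t)$ has error greater than $\eps$. By the second inequality, at most $\eps/2$ of this error lies on points where $f=1$. Hence
\[
\P[f(y')=-1,\ \inn{\mu,y'}\ge t]>\eps/2 .
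\]
If this event and the event in the first inequality both occur, then $(y,y')$ is an inversion. The two events are independent.
\end{proof}

\section{Upper Bound: Tester and Proof of Correctness}

Algorithm~\ref{alg} draws $2s=O(1/\eps^2)$ samples and makes at most $s(2k+2)=O(\sqrt n/\eps^6)$ queries. The edges are drawn whatever the labels of $y$ and $y'$ are, so the queries are non-adaptive. The next two lemmas complete the proof of Theorem~\ref{thm:picky}.

\begin{algorithm}[ht]
\caption{Picky Halfspace Tester}\label{alg}
\begin{algorithmic}[1]
\State Set $s:=\lceil 24/\eps^2\rceil$ and $k:=\lceil 64s^2\sqrt n\rceil$.
\For{each of $s$ independent rounds}
\State Draw $y,y'\sim\cD$. If $y=y'$, go to the next round. Otherwise set $u:=(y-y')/\|y-y'\|$.
\State Draw $k$ independent random $u$-edges. Query $f$ at their endpoints and at $y$ and $y'$.
\State If $f(y)=1$ and $f(y')=-1$, the round \emph{fails} unless some edge has nonzero slope
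\Statex \hspace{\algorithmicindent}and the first such edge has slope $+1$.
\EndFor
\State Output $\Reject$ if some round failed, and $\Accept$ otherwise.
\end{algorithmic}
\end{algorithm}

\subsection{YES Case}

\begin{lemma}
If $f$ is a halfspace and $\cD=\gamma$, then Algorithm~\ref{alg} rejects with probability at most $1/8$.
\end{lemma}
\begin{proof}
A constant function fails no round, so let $f(x)=\sign(\inn{v,x}-t)$ with $\|v\|=1$. Put $\alpha:=e^{-t^2/2}$, and let $q$ be the probability that a given round fails. We bound $q$ in two ways.

First, failure requires $f(y)=1$ and $f(y')=-1$. Thus $q\le\Phi(-t)\Phi(t)\le\Phi(-|t|)\le\alpha$.

Second, these labels force $\inn{v,u}>0$. By Corollary~\ref{cor:edge}, the round then fails only if all $k$ slopes are zero, which has probability $(1-\alpha\inn{v,u})^k$. So $q\le\E[e^{-k\alpha|\inn{v,u}|}]$, where the expectation is over the unconditioned $u$, which is uniform on the sphere. The standard bound\footnote{For $n\ge3$, the density of $\inn{v,u}$ is at most $\Gamma(\frac n2)/(\sqrt\pi\,\Gamma(\frac{n-1}2))\le\sqrt{n/(2\pi)}$. For $n=2$ and $\delta\le 1$, the probability is $\frac2\pi\arcsin\delta\le\delta$. The case $n=1$ is trivial.} $\P[|\inn{v,u}|\le\delta]\le\delta\sqrt n$ gives
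\[
q\le\int_0^\infty e^{-\xi}\;\P\big[k\alpha|\inn{v,u}|\le\xi\big]\,d\xi\le\frac{\sqrt n}{k\alpha}.
\]
Multiplying the two bounds, $q^2\le\sqrt n/k\le1/(8s)^2$. A union bound over the $s$ rounds finishes the proof.
\end{proof}

\subsection{NO Case}

\begin{lemma}
If $f$ is $\eps$-far under $\cD$, then Algorithm~\ref{alg} accepts with probability at most $1/8$.
\end{lemma}
\begin{proof}
Fix an inversion $(y,y')$. Then $\inn{\mu,u}\le0$, so Lemma~\ref{lem:edge} gives $\P[\Delta_u=1]\le\P[\Delta_u=-1]$. The $k$ slopes are i.i.d., so the event that the first nonzero slope is $+1$ is no more likely than the disjoint event that it is $-1$. Hence the round fails with probability at least $1/2$.

By Lemma~\ref{lem:inv}, each round therefore fails with probability at least $\eps^2/8$. The algorithm accepts with probability at most $e^{-s\eps^2/8}\le e^{-3}<1/8$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

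\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Run Algorithm~\ref{alg} twice, independently. The first run is on $(f,\cD)$. The second is on $(f,\gamma)$, with samples that the tester generates itself. Output $\Accept$ if the first run accepts, $\Reject$ if both runs reject, and $\Abstain$ otherwise. The cost doubles and the queries remain non-adaptive.

Suppose $\cD\ne\gamma$. If $f$ is a halfspace, the only forbidden output is $\Reject$, which needs the second run to reject. If $f$ is $\eps$-far under $\cD$, the only forbidden output is $\Accept$, which needs the first run to accept. In each case the probability is at most $1/8$. For other $f$, no output is forbidden.

Suppose $\cD=\gamma$, so that both runs accept with the same probability $p$. A halfspace gets $\Accept$ with probability $p\ge7/8$. An $\eps$-far function gets $\Reject$ with probability $(1-p)^2\ge49/64>3/4$. For other $f$, the only forbidden output is $\Abstain$, and its probability is $(1-p)p\le1/4$.
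\end{proof}

\section{Lower Bound}

We now prove Theorem~\ref{thm:lb-picky}. This section is independent of the previous two.

\subsection{Construction}

\begin{definition}[Samples with Real Labels]
Let $\eta\in[0,1]$. Draw a uniformly random unit vector $v\in\R^n$. Given $v$, draw independent $y_i,z_i\sim\cN(0,1)$ and $w_i\sim\cN(0,I_n-vv^\top)$ for $i=1,\dots,m$, and set
\[
x_i:=(y_i+\sqrt\eta\,z_i)\,v+w_i .
\]
Let $P_\eta$ be the law of $(X,y)$, where $X$ has rows $x_1,\dots,x_m$ and $y=(y_1,\dots,y_m)$.
\end{definition}

Given $v$, the points $x_i$ are i.i.d.\ from $\cN(0,I_n+\eta vv^\top)$. Under $P_0$, the pair $(X,\sign y)$ consists of $m$ samples from $\gamma$ labelled by the halfspace $\sign\inn{v,\cdot}$. Under $P_\theta$ the labels are noisy, and the next lemma replaces the noise by a function. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:far}
For each $\theta\in(0,1)$ there is $\eps_0>0$ with the following property. For all $n$, $m$ and $\delta>0$, there is a random pair $(\cD,f)$, with $\cD\in\mathfrak G_\theta$ and $f$ Borel, such that:
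\begin{enumerate}
\item with probability at least $1-\delta$, the function $f$ is $\eps_0$-far under $\cD$;
\item the law of $m$ labelled samples from the random pair $(\cD,f)$ is within total variation distance $\delta$ of the law of $(X,\sign y)$ under $P_\theta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tv}
If $n\ge20m$ and $\theta\in(0,1)$, then $\TV(P_0,P_\theta)=O\big(m^{3/2}/n+\sqrt{m/n}\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb-picky}]
Take a tester that is picky on $\mathfrak G_\theta$ for some $\eps\le\eps_0$ and draws $m$ samples. It accepts $(X,\sign y)$ with probability at least $3/4$ under $P_0$. By Lemma~\ref{lem:far} with $\delta=1/16$, it accepts with probability at most $1/4+2\delta=3/8$ under $P_\theta$. So $\TV(P_0,P_\theta)\ge3/8$. By Lemma~\ref{lem:tv}, either $m>n/20$ or $m^{3/2}/n+\sqrt{m/n}=\Omega(1)$. In both cases $m=\Omega(n^{2/3})$.
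\end{proof}

\subsection{Indistinguishability of $P_0$ and $P_\theta$}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
Let $O_y$ be an orthogonal $m\times m$ matrix, chosen measurably in $y$, with $O_yy=\|y\|e_1$. The bijection $(X,y)\mapsto(O_yX,y)$ preserves total variation distance. Given $y$ and $v$, multiplication by $O_y$ does not change the joint law of the vector $(z_i)_i$ and the matrix with rows $w_i$. So we may redefine $P_\eta$ by keeping $y\sim\cN(0,I_m)$ and setting
\begin{equation}\label{eq:rot}
x_1=av+w_1\ \text{ with }\ a:=\|y\|+\sqrt\eta\,z_1,
\qquad x_i=\sqrt\eta\,z_i\,v+w_i\quad(i\ge2).
\end{equation}
Note that $\|x_1\|^2=a^2+S$, where $S:=\|w_1\|^2\sim\chi^2_{n-1}$ is independent of $(y,a)$.

Let $Q_\eta$ be obtained from $P_\eta$ by replacing $x_2,\dots,x_m$ with fresh independent samples from $\gamma$. The lemma follows from Claims~\ref{cl:first} and~\ref{cl:rest} below, by the triangle inequality along $P_0,Q_0,Q_\theta,P_\theta$.
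\end{proof}

\subsubsection{The First Sample}

\begin{claim}\label{cl:first}
For $n\ge20m$ and $\eta\in[0,1]$, we have $\TV(Q_0,Q_\eta)=O(\sqrt{m/n})$.
\end{claim}
\begin{proof}
Given $y$, the law of $x_1$ is rotation-invariant. So it is enough to compare the two laws of $\|x_1\|^2$, which are those of $\|y\|^2+S$ and $a^2+S$. The density of $S$ is unimodal with maximum $O(1/\sqrt n)$, so a shift by $b$ changes its law by $O(|b|/\sqrt n)$ in total variation. Average this over $y$ and $a$, using $\E\big|a^2-\|y\|^2\big|\le2\sqrt m+1$.
\end{proof}

\subsubsection{The Remaining Samples}

\begin{claim}\label{cl:rest}
For $n\ge20m$ and $\eta\in[0,1]$, we have $\TV(P_\eta,Q_\eta)=O\big(m^{3/2}/n+\sqrt{m/n}\big)$, with an absolute implied constant.
\end{claim}
\begin{proof}
By \eqref{eq:rot}, $P_\eta\to P_0$ and $Q_\eta\to Q_0$ weakly as $\eta\to0$. Total variation distance is lower semicontinuous under weak convergence, so we may assume $\eta>0$. Put $\lambda:=1-\eta\in[0,1)$. Given $v$, the rows $x_2,\dots,x_m$ are i.i.d.\ and independent of $(y,a,x_1)$. Their common density $p_v$ is that of $\cN(0,\Sigma_v)$, where $\Sigma_v:=I_n-\lambda vv^\top$.

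\textbf{Conditioning.} Condition on $(y,a,x_1)$. Let $e:=x_1/\|x_1\|$ and $c:=\inn{v,e}=a/\|x_1\|$, and put $\kappa:=c^2$. By rotation invariance,
\[
v=ce+\sqrt{1-\kappa}\;\omega,\qquad\text{with $\omega$ uniform on the unit sphere of $e^\perp$.}
\]
Let $R$ be the conditional law of $(x_2,\dots,x_m)$, and let $G:=\gamma^{\otimes(m-1)}$. We will show that
\begin{equation}\label{eq:cond}
\TV(R,G)\le2\sqrt m\,\kappa+2\sqrt{m/n}.
\end{equation}
The claim then follows by averaging, since $\E[\kappa]\le\E[a^2]\,\E[1/S]\le(m+1)/(n-3)$. Inequality \eqref{eq:cond} is trivial for $\kappa>1/2$, so assume $\kappa\le1/2$.

\textbf{Second moment.} For unit vectors $v,v'$ with $\rho:=\inn{v,v'}$, a Gaussian integral gives
\[
\int\frac{p_v\,p_{v'}}{\gamma}
=\det\big(\Sigma_v(\Sigma_v^{-1}+\Sigma_{v'}^{-1}-I_n)\Sigma_{v'}\big)^{-1/2}
=\det\big(I_n-\lambda^2vv^\top v'v'^\top\big)^{-1/2}
=(1-\lambda^2\rho^2)^{-1/2}.
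\]
Take $v,v'$ independent with the conditional law above. Then $L:=dR/dG$ satisfies
\[
\E_G[L^2]=\E\big[(1-\lambda^2\rho^2)^{-(m-1)/2}\big]\le\E\big[(1-\rho^2)^{-m/2}\big].
\]
Here $\rho=\kappa+(1-\kappa)\tau$ with $\tau:=\inn{\omega,\omega'}$. We have $\rho^2\le2\kappa^2+2\tau^2$ and
\[
1-\rho^2\ge1-|\rho|\ge(1-\kappa)(1-|\tau|)\ge(1-\tau^2)/4 .
\]
Therefore
\[
\frac1{1-\rho^2}=1+\frac{\rho^2}{1-\rho^2}
\le\frac{1+8\kappa^2+7\tau^2}{1-\tau^2}
\le\frac{(1+8\kappa^2)(1+7\tau^2)}{1-\tau^2}
\le\frac{e^{8\kappa^2}}{(1-\tau^2)^8}.
\]
The variable $1-\tau^2$ has the $\mathrm{Beta}(\frac{n-2}2,\frac12)$ distribution, and $n-2-8m\ge n/2$. So
\[
\E\big[(1-\tau^2)^{-4m}\big]=\prod_{j=1}^{4m}\Big(1+\frac1{n-2-2j}\Big)\le e^{8m/n}.
\]
Thus $\log\E_G[L^2]\le4m\kappa^2+8m/n$. By the inequalities of Pinsker and Jensen,
\[
\TV(R,G)^2\le\tfrac12\,\E_R[\log L]\le\tfrac12\log\E_G[L^2]\le2m\kappa^2+4m/n,
\]
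which gives \eqref{eq:cond}.
\end{proof}

\begin{thebibliography}{CFHS26b}

\bibitem[BBBY12]{BBBY12} M.-F. Balcan, E. Blais, A. Blum, and L. Yang. Active property testing. In \emph{FOCS}, 2012.

\bibitem[CFHS26a]{CFHS26a} X. Chen, R. Ferreira Pinto Jr., N. Harms, and R. A. Servedio. Distribution-robust halfspace testing. arXiv:2611.27062, 2026.

\bibitem[CFHS26b]{CFHS26b} X. Chen, R. Ferreira Pinto Jr., N. Harms, and R. A. Servedio. Testable testing: Distribution-robust property testing. arXiv:2611.27033, 2026.

\bibitem[CP22]{CP22} X. Chen and S. Patel. Distribution-free testing for halfspaces (almost) requires PAC learning. In \emph{SODA}, 2022.

\bibitem[GGLRS00]{GGLRS00} O. Goldreich, S. Goldwasser, E. Lehman, D. Ron, and A. Samorodnitsky. Testing monotonicity. \emph{Combinatorica}, 20(3), 2000.

\bibitem[Har19]{Har19} N. Harms. Testing halfspaces over rotation-invariant distributions. In \emph{SODA}, 2019.

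\bibitem[KV18]{KV18} W. Kong and G. Valiant. Estimating learnability in the sublinear data regime. arXiv:1805.01626, 2018.

\bibitem[MORS09]{MORS09} K. Matulef, R. O'Donnell, R. Rubinfeld, and R. A. Servedio. Testing $\pm1$-weight halfspaces. In \emph{RANDOM}, pages 646--657, 2009.

\bibitem[MORS10]{MORS10} K. Matulef, R. O'Donnell, R. Rubinfeld, and R. A. Servedio. Testing halfspaces. \emph{SIAM Journal on Computing}, 39(5), 2010.

\bibitem[NA13]{NA13} H. Narasimhan and S. Agarwal. On the relationship between binary classification, bipartite ranking, and binary class probability estimation. In \emph{NIPS}, pages 2913--2921, 2013.

\bibitem[OD14]{OD14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[PWBM18]{PWBM18} A. Perry, A. S. Wein, A. S. Bandeira, and A. Moitra. Optimality and sub-optimality of PCA I: Spiked random matrix models. arXiv:1807.00891, 2018.

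\bibitem[RV23]{RV23} R. Rubinfeld and A. Vasilyan. Testing distributional assumptions of learning algorithms. In \emph{STOC}, 2023.

\end{thebibliography}

\appendix

\section{Deferred Proof from the Lower Bound}\label{app}

As in \cite{CFHS26a}, we freeze the label noise on small cells. Our cells are slabs orthogonal to $v$, which makes the distance to halfspaces a one-dimensional question.

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Put $\sigma:=\sqrt{\theta(1+\theta)}$, $p:=\Phi(-1/\sigma)$ and $\eps_0:=p/12$. Let $N$ be a large integer, and call the intervals $[j/N,(j+1)/N)$, for $j\in\mathbb Z$, \emph{cells}. Draw a uniform unit vector $v$ and independent $\xi_j\sim\cN(0,1)$ for $j\in\mathbb Z$. Define
\[
\cD:=\cN(0,I_n+\theta vv^\top),\qquad
F(t):=\sign\big(t+\sigma\xi_{\lfloor Nt\rfloor}\big),\qquad
f(x):=F(\inn{v,x}).
\]
Then $\cD\in\mathfrak G_\theta$ and $f$ is Borel.

\textbf{Closeness to $P_\theta$.} In the original definition of $P_\theta$, let $t_i:=\inn{v,x_i}=y_i+\sqrt\theta z_i$. Given $v$ and $X$, the variables $(1+\theta)y_i$ are independent with laws $\cN(t_i,\sigma^2)$. So whenever $t_1,\dots,t_m$ lie in distinct cells, the labels $\sign(y_i)$ have the same conditional joint law as the labels $f(x_i)$. The density of $t_i$ is at most $1$, so two of them share a cell with probability at most $m^2/N$. This is at most $\delta$ for large $N$.

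\textbf{Distance from halfspaces.} On the $j$th cell, if it lies inside $[-1,1)$, we have $F\equiv1$ when $\sigma\xi_j>1$ and $F\equiv-1$ when $\sigma\xi_j<-1$. Each of these events has probability $p$. For large $N$, the law of large numbers shows that, with probability at least $1-\delta$, each of $[-1,0)$ and $[0,1)$ contains at least $pN/2$ cells of each kind. The density of $\cN(0,1+\theta)$ on $[-1,1]$ is at least $e^{-1/2}/\sqrt{4\pi}>1/6$. So on each of the two intervals, $F$ takes each sign on a set of $\cN(0,1+\theta)$-measure greater than $\eps_0$.

Write $x\sim\cD$ as $tv+w$, where $t\sim\cN(0,1+\theta)$ is independent of $w\in v^\perp$. For any halfspace $h$ and any fixed $w$, the function $t\mapsto h(tv+w)$ is monotone. It is therefore constant on $[-1,0)$ or on $[0,1)$, and so it differs from $F$ with probability greater than $\eps_0$. Averaging over $w$ gives $\dist_\cD(f,h)>\eps_0$.
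\end{proof}

\end{document}
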